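\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Phase Transition of the Laminated Triangular Antiferromagnet at Any Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ising antiferromagnet on the triangular lattice has positive residual entropy and does not order at any temperature. We stack such layers with a ferromagnetic interaction and prove that, at any temperature, a sufficiently strong vertical interaction breaks a lattice symmetry of order three, so that at least three pure phases coexist. The same symmetry is shown to be broken in the ground state of the triangular antiferromagnet in a weak transverse field. No Peierls condition is available for these models. It is replaced by an infrared estimate for anisotropic systems that are reflection positive only through planes of sites.
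\end{abstract}

\section{Introduction}

This work concerns the laminated models of Pechersky, Petrova and Pirogov \cite{PPP}: stacks of identical horizontal layers joined by a vertical Potts interaction of strength $\lambda$. They showed that a large $\lambda$ produces the Pirogov--Sinai phase diagram \cite{PS} at any prescribed temperature, provided that one layer has finitely many periodic ground states and obeys the Peierls condition. In that setting lamination stabilizes an order already present in the ground states of a layer.

We ask whether lamination can create order when the layer has none. The standard example is the triangular Ising antiferromagnet, whose ground states have positive entropy and which is disordered at all temperatures \cite{Wa}. Its laminated version, the stacked triangular antiferromagnet, has been expected since \cite{BM} to have a three-sublattice order; the difficulties of its low temperature expansion are discussed in \cite{Co}. The limit of a continuous vertical coordinate is the triangular antiferromagnet in a transverse field, a basic example of quantum ``order by disorder'' \cite{MSC,IM}. The evidence for both models is heuristic and numerical, and we know of no proof of a phase transition in either. The theory of \cite{BS} requires finitely many dominant ground states. The results on residual entropy in \cite{FS} require a large dimension, and those on quantum dimers in \cite{GL} a large potential that favours finitely many dimer patterns. Here large $\lambda$ suppresses defects, but it leaves no small parameter among the ground states. The infrared bound of \cite{FSS,FILS} uses reflections between sites, which frustration rules out.

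We prove symmetry breaking in both models. The ground states of a layer are described by a height function \cite{BH}. Reflection positivity in the three families of lattice lines bounds its fluctuations by those of a two-dimensional free field, which diverge logarithmically. To remove the divergence one has to exclude modes of short horizontal wavelength that vary very slowly in the vertical direction. This is the main new step. We show that an observable next to a mirror plane can be \emph{read} by a local operator acting on the spins of the plane. Long vertical averages of such operators almost commute with their adjoints, and this forces the averages of the observable on the two sides of the mirror to agree.

Some of the tools are borrowed. The use of spectral representations for several non-orthogonal mirrors follows \cite{ADC}, the vertical estimate is a double commutator bound as in \cite{DLS}, and the sequences of flips in Section \ref{secread} resemble the tower moves of \cite{LRS}. The identity in Section \ref{secexact} was suggested by the fermionic form of the Ising transfer matrix \cite{SML}.

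The model is defined in Section 2 and the results are stated in Section 3. The classical model is treated in Section 4 and the quantum one in Section 5.

\section{Definitions}

\subsection{Horizontal model}

Let $e_1,e_2,e_3$ be unit vectors in the plane with zero sum; indices are taken modulo $3$. They generate the triangular lattice $\T$. Let $c:\T\to\Z/3\Z$ be the homomorphism with $c(e_i)=1$. Its kernel $\Lambda$ is generated by the vectors $u_i=e_{i+1}-e_{i+2}$. The reflection in the line $\mathbb{R}e_i$ is denoted by $\theta_i$; it exchanges $e_{i+1}$ and $e_{i+2}$. The set $ne_2+\Z e_1$ is called \emph{row} $n$. Finally, $\rho$ is the rotation by $2\pi/3$ about the centre of the triangle $(0,e_1,e_1+e_2)$, oriented so that $c(\rho x)=c(x)+1$.

The spins are $s(x)=\pm1$. A bond is \emph{like} if its two spins are equal and \emph{unlike} otherwise. An elementary triangle with three equal spins is a \emph{defect}. The horizontal Hamiltonian is
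\[
H_g(s)=J\sum_{\langle x,y\rangle}s(x)s(y)=\mathrm{const}+2J\cdot\#\{\text{defects}\},\qquad J>0 .
\]
Put $D_i(x)=1$ if the bond $(x,x+e_i)$ is unlike and $D_i(x)=-2$ if it is like. In a disc without defects there is a \emph{height function} $h$, unique up to a constant, with $h(x+e_i)-h(x)=D_i(x)$. We may take $h\equiv c \pmod 3$. The function
\[
Y_i=D_{i+1}(0)-D_{i+2}(0)
\]
is odd under $\theta_i$, and in the absence of defects it equals $h(e_{i+1})-h(e_{i+2})$.

\subsection{Vertical model}

The vertical coordinate $t\in\Z$ is called \emph{time}. A vertical bond whose spins differ is a \emph{jump}. The vertical Hamiltonian is the Potts energy $\lambda\cdot\#\{\text{jumps}\}$, with $\lambda>0$.

\subsection{Laminated model}

The laminated model lives on $\T\times\Z$, and its Hamiltonian is the sum of all horizontal and vertical ones. At inverse temperature $\beta$ a configuration has weight
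\begin{equation}\label{weight}
\Gamma^{\#\{\text{jumps}\}}\,e^{-b\,\#\{\text{defects}\}},\qquad \Gamma=e^{-\beta\lambda},\quad b=2\beta J .
\end{equation}
Symmetries of $\T$ act on all layers simultaneously. An \emph{observable} is a complex function of finitely many spins. We write $A_x$ and $A(t)$ for its horizontal and vertical translates. It has \emph{range} $R$ if these spins lie within distance $R$ of the vertical axis, and it is a \emph{layer observable} if they lie in the layer $t=0$.

\begin{definition}
A \emph{pure phase} is a Gibbs distribution that is invariant and ergodic under the translations in $\Lambda\times\Z$.
\end{definition}

Every $\Lambda\times\Z$-invariant Gibbs distribution is a mixture of pure phases \cite[Ch.~14]{Ge}.

\section{Main result}

Put $\omega=e^{2\pi i/3}$. For an observable $A$ invariant under $\theta_1,\theta_2,\theta_3$ and a $\Lambda$-invariant state $\nu$, define the three-sublattice order parameter
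\[
m_A(\nu)=\tfrac13\bigl[\nu(A)+\omega\,\nu(A_{e_1})+\omega^2\nu(A_{2e_1})\bigr].
\]
Applying $\rho$, or the translation by $e_1$, to $\nu$ multiplies $m_A(\nu)$ by a primitive third root of unity.

\begin{theorem}\label{th1}
For any $J>0$ and $\beta_0>0$ there is $\lambda_0$ such that, for all $\beta\ge\beta_0$ and $\lambda\ge\lambda_0$, the laminated triangular antiferromagnet has a pure phase $\nu$ for which $\nu$, $\rho\nu$ and $\rho^2\nu$ are distinct. More precisely, at least one of the following holds:
\begin{itemize}
\item[\rm(A)] $m_A(\nu)\neq0$ for some pure phase $\nu$ and some layer observable $A$ invariant under $\theta_1,\theta_2,\theta_3$;
\item[\rm(B)] some translation invariant Gibbs distribution is not invariant under $\rho$.
\end{itemize}
\end{theorem}

Each of (A) and (B) implies the first assertion, because $\rho$ has order three.

\begin{theorem}\label{th2}
If $\Omega/J>0$ is sufficiently small, then the quantum Hamiltonian
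\[
H=J\sum_{\langle x,y\rangle}\sigma^3_x\sigma^3_y-\Omega\sum_x\sigma^1_x
\]
on $\T$ has a $\Lambda$-invariant infinite volume ground state that is not invariant under $\rho$. In particular it has at least three ground states.
\end{theorem}

\begin{remark}
The symmetry $\rho$ is broken unconditionally. The predicted scenario is (A), and we prove it whenever the limit of the periodic systems is isotropic, but we do not exclude (B). The breaking of spin-flip symmetry, which should raise the number of phases to six, is not proved here.
\end{remark}

\section{Proof of Theorem \ref{th1}}

Put
\[
\delta=\Gamma/\min(b,1),\qquad \tau=\lceil1/\Gamma\rceil,\qquad A^{[n]}=\frac1n\sum_{j=0}^{n-1}A(j\tau),\qquad \nabla_uA=A_u-A .
\]
We assume throughout that $\delta$ is small. The number $\tau$ is the natural unit of time. Constants $C$ may depend on the ranges of the observables, but not on $\beta$, $\lambda$ or $n$.

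Let $\Pb$ be the measure with weights (\ref{weight}) on the torus with horizontal periods $Le_1$, $Lu_1$ and a large even vertical period $N$. Let $\mu$ be a limit point of $\Pb$ as $N\to\infty$ and then $L\to\infty$. It is a translation invariant Gibbs distribution. Inequalities between expectations of observables that hold for $\Pb$ pass to $\mu$. We write $\|A\|$ for the $L^2$ norm of an observable.

The \emph{spectral measure} $\Sp_A$ on the dual torus of $\T$ is defined by $\mu(\overline AA_x)=\int e^{ik\cdot x}\,\Sp_A(dk)$. Note that $\Sp_{A+B}\le2\Sp_A+2\Sp_B$. Let $dk$ be the Haar probability measure and put
\[
d(k)^2=\sum_{i=1}^3|1-e^{ik\cdot u_i}|^2 .
\]
The function $d$ is comparable to the distance from $\{0,K,-K\}$, where $e^{iK\cdot x}=\omega^{-c(x)}$.

\subsection{Vertical transfer matrix}

\begin{lemma}\label{lvert}
{\rm(a)} A given triangle is a defect with probability at most $\delta$.

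{\rm(b)} If $E$ is an event in layer $0$, then for any $p$ distinct vertical bonds between layers $0$ and $\tau$,
\[
\Pb(E\text{ occurs and all $p$ bonds are jumps})\le \Pb(E)^{1/2}\Bigl(\frac{\Gamma}{1-\Gamma}\Bigr)^p .
\]

{\rm(c)} If $A$ is a layer observable with $|A|\le1$, then $\Sp_{A-A^{[n]}}\le Cn\,dk$. Moreover,
\[
\Sp_{Y_i-Y_i^{[n]}}\le Cn\bigl(d(k)^2+\delta^{1/2}\bigr)dk .
\]
\end{lemma}

\begin{proof}
(a) The partition function $Z$ is at least $1$, since alternating constant rows give no defects. At $b=0$ it is $Z_0\le(2e^{\Gamma N})^{v}$, where $v$ is the number of sites in a layer. Nonnegativity of relative entropy gives $b\,\E\#\{\text{defects}\}\le\log(Z_0/Z)$. There are $2Nv$ triangles, all equivalent, and (a) follows for $N\ge1/\Gamma$.

(b) We have $Z=\Tr M^N$, where
\[
M=e^{-V/2}Xe^{-V/2},\qquad X=\prod_x(1+\Gamma\sigma^1_x)>0,
\]
and $V$ is $b$ times the number of defects in a layer. Prescribing a jump at $x$ multiplies $X$ by the commuting operator $\Gamma\sigma^1_x(1+\Gamma\sigma^1_x)^{-1}$, of norm $\Gamma/(1-\Gamma)$. So the $t$-th factor $M$ becomes $M^{1/2}B_tM^{1/2}$, with $\prod_t\|B_t\|\le(\Gamma/(1-\Gamma))^p$. The probability equals
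\[
Z^{-1}\Tr\Bigl(M^{N/2}\one_E\cdot\prod_{t=1}^{\tau}\bigl(M^{1/2}B_tM^{1/2}\bigr)M^{N/2-\tau}\Bigr).
\]
The Hilbert--Schmidt norm of the first factor is $(Z\,\Pb(E))^{1/2}$. By H\"older's inequality for Schatten norms, that of the second is at most $Z^{1/2}\prod_t\|B_t\|$.

(c) We may take $A$ real. Let $\mathcal A=\sum a_xA_x$ with real $a_x$, and write $\dot A=A(1)-A(0)$. The function $\E\,\mathcal A(0)\mathcal A(t)=Z^{-1}\Tr(\mathcal AM^t\mathcal AM^{N-t})$ is convex in $t\in[0,N]$. Hence $\|\mathcal A(t)-\mathcal A(0)\|^2\le t\|\dot{\mathcal A}\|^2$, and therefore
\begin{equation}\label{tstep}
\|\mathcal A-\mathcal A^{[n]}\|^2\le n\tau\|\dot{\mathcal A}\|^2 .
\end{equation}
The operators $B_x=X^{-1/2}[A_x,X]X^{-1/2}$ are real, antisymmetric, and of norm $O(\Gamma)$. If $|x-y|>2R$, where $R$ is the range of $A$, then $[A_x,[A_y,X]]=X^{1/2}B_xB_yX^{1/2}$. This means that $\E\dot A_x\dot A_y=\langle B_xB_y\rangle$ for the state
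\[
\langle\,\cdot\,\rangle=Z^{-1}\Tr\bigl(\,\cdot\;X^{1/2}e^{-V/2}M^{N-1}e^{-V/2}X^{1/2}\bigr).
\]
Since $(\sum a_xB_x)^2\le0$, we obtain
\begin{equation}\label{fsum}
\|\dot{\mathcal A}\|^2\le\sum_{|x-y|\le2R}a_xa_y\,\E\dot A_x\dot A_y+C\Gamma^2\sum a_x^2 .
\end{equation}
By (b), $|\E\dot A_x\dot A_y|\le C\Gamma$. Together with (\ref{tstep}) this proves the first claim.

Now let $A=Y_i$. By (a), (b) and time reversal, outside an event of probability $O(\Gamma\delta^{1/2})$ one of two things happens within distance $10$ of $x$. Either there is no jump between layers $0$ and $1$, or there is exactly one and neither layer has a defect. In the second case the height changes by $\pm3$ at the jumping site and nowhere else. So for $|x-y|\le2$,
\[
\E\dot A_x\dot A_y=9\,\Pb(\text{jump})\bigl(2\cdot\one_{x=y}-\one_{x-y=\pm u_i}\bigr)+O(\Gamma\delta^{1/2}).
\]
The main term has Fourier transform $9\,\Pb(\text{jump})|1-e^{ik\cdot u_i}|^2$. Now use (\ref{tstep}) and (\ref{fsum}).
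\end{proof}

\subsection{Three mirrors}\label{secmir}

On the torus, $\theta_1$ fixes rows $0$ and $L$. Given the spins in these rows at all times, the two halves of the torus are independent and their laws are mirror images of each other. So $\mu$ is reflection positive with respect to $\theta_1$ and its translates.

If $\mu$ is not $\rho$-invariant, then (B) holds. We therefore assume from now on that
\begin{equation}\label{iso}
\rho\mu=\mu .
\end{equation}
Then $\mu$ is invariant and reflection positive with respect to all three families of mirrors.

\begin{lemma}\label{lodd}
Let $Y$ be an observable of range $R$ that is odd under some $\theta_i$. Then
\[
\Sp_Y\le C\|Y\|^2dk,\qquad \|Y\|\le C\|\nabla_{u_1}\nabla_{u_2}\nabla_{u_3}Y\| ,
\]
where $C$ depends on $R$ but not on the vertical extent of $Y$.
\end{lemma}

\begin{proof}
On observables in the half-space $x\cdot u_i\ge0$ consider the nonnegative form $(A,B)=\mu(\overline{\theta_iA}\,B)$. It satisfies $(A,A)\le\|A\|^2$. Translation by $u_i$ induces a symmetric operator $T$. It is nonnegative by reflection positivity in the mirror shifted by $u_i/2$. It is a contraction by iterating the Schwarz inequality, since $(A,T^jA)$ is bounded in $j$. Thus $\|T^j(1-T)^3\|\le Cj^{-3}$.

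Placing a mirror next to the support of $Y$, we conclude that
\[
|\mu(\overline Y\,\nabla_{u_i}^3Y_x)|\le C(1+|x\cdot u_i|)^{-3}\|Y\|^2,\qquad i=1,2,3 .
\]
So for $i\ne j$ the Fourier coefficients of $(1-e^{ik\cdot u_i})^3(1-e^{ik\cdot u_j})^3\,\Sp_Y$ are at most $C(1+|x|)^{-3}\|Y\|^2$, which is summable. Let $I=[2\pi/3,4\pi/3]$. If $k\cdot u_1\in I$ modulo $2\pi$, then $k\cdot u_2$ or $k\cdot u_3$ is at distance at least $\pi/3$ from $2\pi\Z$. Hence
\begin{equation}\label{strip}
\Sp_Y\le C\|Y\|^2dk\quad\text{on the set }\{k\cdot u_1\in I\}.
\end{equation}

Suppose that $Y$ is odd under $\theta_1$. For finitely supported $\varphi$ put $W_n=\sum_j\varphi(j)Y_{nu_1+je_1}$ and $\gamma(n)=\mu(\overline{W_0}W_n)$. Since $\theta_1W_n=-W_{-n}$, the positive definite sequence $\gamma$ is real and even. For a fixed even $n_0\ge2R$ and all $n\ge n_0$,
\begin{equation}\label{hank}
\gamma(n)=-(W_{n_0/2},T^{n-n_0}W_{n_0/2})=-\int_0^1z^{n-n_0}\,\pi(dz)
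\end{equation}
with a positive measure $\pi$ of mass at most $\gamma(0)$. The Abel sums of a positive definite sequence are nonnegative, so $\sum_{|n|\ge n_0}|\gamma(n)|\le2n_0\gamma(0)$. Therefore $\gamma$ has a continuous spectral density $w(q)\le4n_0\gamma(0)$. By (\ref{hank}), $w$ is analytic on $(0,2\pi)$, so $\int_Iw>0$ unless $\gamma=0$.

The even positive definite sequences of the form (\ref{hank}) with $\gamma(0)=1$ form a compact set for pointwise convergence. On this set $\int_Iw$ is continuous, because the densities are uniformly bounded. Consequently
\begin{equation}\label{harn}
\sup w\le C\int_Iw(q)\,dq .
\end{equation}
Let $\Sp'$ be the image of $\Sp_Y$ under the two-to-one map $k\mapsto(q,q')=(k\cdot u_1,k\cdot e_1)$. Then $w(q)\,dq/2\pi$ is the $q$-marginal of $|\wh\varphi(q')|^2\,\Sp'$. By (\ref{strip}) and (\ref{harn}), $\sup w\le C\|Y\|^2\int|\wh\varphi|^2dq'$. The functions $|\wh\varphi|^2$ approximate every nonnegative continuous function uniformly. So $\Sp'$, and hence $\Sp_Y$, has a density at most $C\|Y\|^2$.

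For the second claim, choose $\epsilon>0$ so small that, by the first, the set where $\prod_i|1-e^{ik\cdot u_i}|<\epsilon$ carries at most half of the mass of $\Sp_Y$.
\end{proof}

Let $\pi(r)$ be the probability that $r$ given consecutive bonds of a row are all unlike.

\begin{lemma}\label{lrun}
For the measure $\mu$ we have $\pi(r)\le C(r^{-2}+r^2\delta)$.
\end{lemma}

\begin{proof}
We may assume that $3$ divides $r$. Outside an event of probability $Cr^2\delta$ there is no defect within distance $2r$ of the origin, and $h$ is defined there and $2$-Lipschitz in the graph metric. If the bonds from $0$ to $re_1$ are unlike, then $h(x+re_1)-h(x)\ge r/2$ for all $x$ within graph distance $r/20$ of the origin. The sum of these differences is at least a constant times $r^3$.

Since $3e_1=u_3-u_2$, this sum is a linear combination of $O(r^2)$ translates of $Y_2$ and $Y_3$, with coefficients $O(r)$. By Lemma \ref{lodd} the combination has second moment $O(r^4)$. Apply Chebyshev's inequality.
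\end{proof}

\subsection{Reading observables from a mirror}\label{secread}

Return to the torus. Let $\xi$ be the configuration on the \emph{plane}, that is, on rows $0$ and $L$ at all times. Let $\zeta$ be the configuration on rows $1,\dots,L-1$. Put
\[
W(\xi,\zeta)=\Gamma^{\frac12\#\{\text{jumps of }\xi\}+\#\{\text{jumps of }\zeta\}}\,e^{-b\,\#\{\text{defects between rows $0$ and $L$}\}} .
\]
To a real function $G(\xi,\zeta)$ we associate a vector in the space $\ell^2$ over plane configurations,
\[
\psi[G](\xi)=Z^{-1/2}\sum_\zeta G(\xi,\zeta)W(\xi,\zeta),\qquad\psi=\psi[1].
\]
Then $\langle\psi[G],\psi[G']\rangle=\E(\theta_1G\cdot G')$ and $\|\psi[G]\|\le\|G\|$.

\begin{definition}
Let $f(\xi,\zeta)$ be a real observable depending on times in $[0,\tau/2]$. Let $Q$ be a real operator on $\ell^2$ that acts only on plane spins with times in $[-1,\tau/2]$. We say that $Q$ \emph{reads $f$ with error $\eta$} if
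\[
\|Q\psi[G]-\psi[fG]\|\le\eta
\]
for every $G$ with $|G|\le1$ that does not depend on the plane spins at these times.
\end{definition}

\begin{lemma}\label{lread}
If $|f|\le1$, $\|Q\|\le\kappa$ with $\kappa\ge1$, and $Q$ reads $f$ with error $\eta$, then
\[
\|(f-\theta_1f)^{[n]}\|^2\le C(\eta+\kappa n^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let $Q_j$ be the translate of $Q$ by the time $j\tau$. Put $\bar Q=\frac1n\sum_{j<n}Q_j$ and $\bar f=f^{[n]}$. Apply the definition to $Q_j$ with $G=1$ and with $G=\bar f-f(j\tau)/n$, and average over $j$. This gives
\[
\|\bar Q\psi-\psi[\bar f]\|\le\eta,\qquad\|\bar Q\psi[\bar f]-\psi[\bar f^2]\|\le\eta+2\kappa/n .
\]
For $i\ne j$ the operators $Q_i$ and $Q_j^*$ act on different spins and commute. Hence $\|\bar Q^*\psi\|^2\le\|\bar Q\psi\|^2+\kappa^2/n$, and
\begin{align*}
\E\bar f^2=\langle\psi,\psi[\bar f^2]\rangle&\le\langle\bar Q^*\psi,\psi[\bar f]\rangle+\eta+2\kappa/n\\
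&\le\|\psi[\bar f]\|^2+2\eta+3\kappa n^{-1/2}.
\end{align*}
Finally, $\|\bar f-\theta_1\bar f\|^2=2(\E\bar f^2-\|\psi[\bar f]\|^2)$.
\end{proof}

The \emph{strip} consists of rows $0$ and $1$ and the triangles between them. A \emph{strip observable} is a layer observable depending only on these two rows.

\begin{lemma}\label{lhard}
If $f$ is a strip observable with $|f|\le1$ and $2\le r\le\delta^{-1/13}$, then
\[
\|(f-\theta_1f)^{[n]}\|^2\le C\bigl(\pi(r)+r^{-2}+r^{Cr}n^{-1/2}\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is real and that $r$ is large. Let $\Sigma$ be a segment of row $0$ of length $O(r)$ that extends more than $r+2$ sites beyond the support of $f$ on each side.

\emph{Step 1: words.} A \emph{word} $\alpha=(y_1,\dots,y_p)$ is a sequence of interior sites of $\Sigma$ in which each site occurs an even number of times. It is \emph{admissible} for a configuration of the strip if no defect is present in the strip over $\Sigma$ at any stage when the spins $y_1,\dots,y_p$ are flipped in turn.

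Label row $0$ by the integers, with spins $s_j$. Let $z_{j+1/2}$ be the spin of row $1$ adjacent to $j$ and $j+1$. Suppose that there are no defects. If $s_j=s_{j+1}$, then $z_{j+1/2}=-s_j$.

Suppose now that $s_0=s_1$ and that $s_1,\dots,s_{k+1}$ alternate. Flipping $1,\dots,j$ moves the like bond to $(j,j+1)$, and this requires $z_{j+1/2}=s_j$. If this equality holds for all $j\le k$, no defect is created. Moreover it holds for all $j\le k$ as soon as it holds for $j=k$, because the triangle $(j,j-\frac12,j+\frac12)$ is not a defect. Hence the word $(1,\dots,k,k,\dots,1)$ is admissible exactly when $z_{k+1/2}=s_k$.

Let $f^\circ=f$ if row $0$ has a like bond among the $r$ bonds just to the left of the support of $f$, and let $f^\circ=0$ otherwise. Then $\|f-f^\circ\|^2\le\pi(r)$. A concatenation of words is admissible exactly when each of them is. Expanding $f$ as a polynomial in the spins of row $1$, we find that in the absence of defects over $\Sigma$,
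\begin{equation}\label{words}
f^\circ=\sum_\alpha c_\alpha\one_{\{\alpha\text{ is admissible}\}} .
\end{equation}
The coefficients $c_\alpha$ are bounded functions of row $0$. The words are determined by row $0$ on the support of $f$ and by the position of the nearest like bond to its left. So there are $O(r)$ words, each of length $O(r)$.

\emph{Step 2: reading one word.} Put $m=\lceil r^{-8}/\Gamma\rceil$ and $\varepsilon=\Gamma m\in[r^{-8},2r^{-8}]$. Then $bm\ge r^5$, and the time window $[0,2pm]$ lies in $[0,\tau/2]$. Call $\xi$ \emph{static} if it has no jump in $\Sigma$ during this window. For static $\xi$ and times $t_i\in((2i-1)m,2im]$, let $\xi^{\bf t}$ be obtained from $\xi$ by inserting a jump at $y_i$ between $t_i-1$ and $t_i$, for each $i$. It agrees with $\xi$ outside the window and at time $0$. Define
\begin{equation}\label{Qa}
(Q_\alpha\phi)(\xi)=\one_{\{\xi\text{ is static}\}}\,\Gamma^{-p/2}m^{-p}\sum_{\bf t}\phi(\xi^{\bf t}).
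\end{equation}
The map $(\xi,{\bf t})\mapsto\xi^{\bf t}$ is injective; let $\mathcal P$ be its image. By the Schwarz inequality,
\begin{equation}\label{Qn}
\|Q_\alpha\phi\|^2\le\varepsilon^{-p}\sum_{\xi\in\mathcal P}\phi(\xi)^2 .
\end{equation}

Let $\mathcal B$ be the event that row $1$ has a jump next to $\Sigma$ during the window, or that the strip has a defect over $\Sigma$ at time $0$. Since $\psi[G\one_{\mathcal B}]^2\le\psi[\one_{\mathcal B}]\,\psi$ pointwise, (\ref{Qn}) and Lemma \ref{lvert}(a),(b) give
\begin{align*}
\|Q_\alpha\psi[G\one_{\mathcal B}]\|^2&\le\varepsilon^{-p}\,\Pb(\mathcal P\cap\mathcal B)\\
&\le C(1-\Gamma)^{-p}\bigl(r^2\varepsilon+(r\delta)^{1/2}\bigr)\le Cr^{-6}.
\end{align*}
Here the $m^p$ choices of the $p$ jumps required by $\mathcal P$ cancel the factor $\varepsilon^{-p}$.

Suppose that $\xi$ is static and that $\mathcal B$ does not occur. Then the ratio $\Gamma^{-p/2}W(\xi^{\bf t},\zeta)/W(\xi,\zeta)$ equals $1$ if $\alpha$ is admissible at time $0$. Otherwise it is at most $e^{-bm}$, because every intermediate stage lasts at least $m$ steps. By Lemma \ref{lvert}, the probability that $\mathcal B$ occurs or that $\xi$ is not static is $O(r^{-6})$. Thus $Q_\alpha$ reads the indicator of admissibility with error $Cr^{-3}$.

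\emph{Step 3.} By (\ref{words}) and Lemma \ref{lvert}(a), the operator $\sum_\alpha c_\alpha Q_\alpha$ reads $f^\circ$ with error $Cr^{-2}$. By (\ref{Qn}) its norm is at most $r^{Cr}$. Apply Lemma \ref{lread} to $f^\circ$.
\end{proof}

In the measure $\mu$, take $r=\lceil(\log n)^{3/4}\rceil$ and use Lemma \ref{lrun}. For every strip observable with $|f|\le1$ we get
\begin{equation}\label{hard}
\|(f-\theta_1f)^{[n]}\|^2\le C(\log n)^{-3/2},\qquad 2\le n\le\exp(\delta^{-1/13}).
\end{equation}
The symmetry $x\mapsto\theta_1x+e_2$ exchanges rows $0$ and $1$. So the same bound holds for the reflection $\theta'$ in row $1$. Since $\theta'\theta_1$ is the translation by $u_1$,
\begin{equation}\label{two}
\|\nabla_{u_1}f^{[n]}\|\le\|(f-\theta_1f)^{[n]}\|+\|(f-\theta'f)^{[n]}\| .
\end{equation}
Hence $\|\nabla_{u_1}f^{[n]}\|^2$ also obeys the bound (\ref{hard}).

\subsection{Exactly readable observables}\label{secexact}

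For fixed $\delta$, the bound (\ref{hard}) covers only finitely many scales. For the remaining scales we modify the observable slightly, so that it can be read without error from both rows.

\begin{lemma}\label{lexact}
Let $b\ge b_0>0$, and let $F$ be a polynomial in the like-bond indicators of row $0$. There are a constant $C$ and a strip observable $\wt F$, with $C$ and the range of $\wt F$ depending only on $F$ and $b_0$, such that in the measure $\mu$:
\begin{itemize}
\item[\rm(a)] $|\wt F|\le Ce^{Cb}$, and $|\wt F|\le C$ if there is no defect within its range;
\item[\rm(b)] $\|\wt F-F\|\le\frac1{20}+Ce^{Cb}\delta^{1/2}$;
\item[\rm(c)] $\|\nabla_{u_1}\wt F^{[n]}\|^2\le C(e^b/\Gamma)^Cn^{-1/2}$ for all $n$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof $z_j$ are the spins of row $0$ and $s_j$ those of row $1$, with $s_j$ adjacent to $z_{j-1}$ and $z_j$. The weight of the bonds between the rows is $w(s,z)=\exp\bigl(-\frac b2\sum_js_j(z_{j-1}+z_j)\bigr)$. Flipping $s_j$, respectively $z_j$, multiplies $w$ by
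\[
U_j=e^{bs_j(z_{j-1}+z_j)},\qquad\text{respectively}\qquad V_j=e^{bz_j(s_j+s_{j+1})}.
\]
Call a local function $G(s,z)$ \emph{$s$-readable} if it is a multilinear polynomial in the $U_j$ with coefficients depending on $s$. Equivalently, $Gw=\mathcal Sw$ for a local operator $\mathcal S$ in the variable $s$. Define \emph{$z$-readable} functions in the same way, using the $V_j$.

\emph{One bond.} Let $\chi_j=\one_{\{z_j=z_{j+1}\}}$. Checking the cases $z_{j-1}=\pm z_j$ shows that
\[
A_j:=z_j+U_jz_{j-1}=\coth(b)\,s_j(U_j-1)=2\cosh(b)\,\chi_{j-1}z_{j-1}e^{bs_jz_{j-1}} .
\]
Put $B=(-1)^rU_1\cdots U_r$. Iterating $z_j=A_j-U_jz_{j-1}$ shows that $z_r-Bz_0$ is $s$-readable and involves only $U_1,\dots,U_r$. The same is then true of $z_r-B(z_0-s_1\tanh b)$. Multiply this by $A_{r+1}$ and use $A_{r+1}z_r=2\chi_r-1+U_{r+1}$. It follows that
\[
2\chi_r-A_{r+1}B(z_0-s_1\tanh b)
\]
is $s$-readable. Now
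\[
U_1\cdots U_r=e^{bs_1z_0}V_1\cdots V_{r-1}e^{bs_rz_r},\qquad e^{bs_1z_0}(z_0-s_1\tanh b)=z_0/\cosh b .
\]
Substituting these and the last expression for $A_{r+1}$, we find that
\begin{equation}\label{G}
G=\chi_r\bigl(1-(-1)^rz_0z_rV_1\cdots V_r\bigr)
\end{equation}
is $s$-readable. It is visibly $z$-readable too. We call the site $0$ its \emph{anchor}.

\emph{Products.} Suppose that $F$ involves $q$ bonds. To each of them attach a function of the form (\ref{G}). Place the anchors to the left of the support of $F$, at distances $r',2r',\dots,qr'$ from it. This gives operators $\mathcal S_j$ in $s$ and $\mathcal Z_j$ in $z$ with $\mathcal S_jw=\mathcal Z_jw$. Operators in different variables commute, so
\[
\mathcal S_{j_1}\cdots\mathcal S_{j_k}w=\mathcal Z_{j_k}\cdots\mathcal Z_{j_1}w .
\]
Replace each monomial of $F$ by the corresponding product applied to $w$, and divide by $w$. The result $\wt F$ is both $s$-readable and $z$-readable.

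Expanding the operators $\mathcal Z_j$, we see that $\wt F-F$ is a sum of terms $c_I(z)\prod_{j\in I}V_j$. The number of terms and the size of the coefficients are bounded in terms of $F$ alone. Each set $I$ covers one of the $q$ gaps of length $r'$ marked out by the anchors, namely the gap following the leftmost anchor that occurs in the term. In the absence of defects, $V_j=e^{-2b}$ if $s_j=s_{j+1}$ and $V_j=1$ otherwise. This proves (a).

If there are no defects and row $1$ has at least $k$ like bonds over each gap, then $|\wt F-F|\le C_Fe^{-2b_0k}$. Choose $k$ large. Then divide each gap into $k$ blocks, and take $r'$ so large that, by Lemma \ref{lrun}, all blocks contain a like bond with probability close to one, up to an error $C\delta$. With Lemma \ref{lvert}(a) this proves (b).

Finally, let $\mathcal Z$ be the operator in $z$ with $\wt Fw=\mathcal Zw$. Apart from $w$, the weight $W$ depends on row $0$ at time $0$ only through bonds inside the plane. Conjugating $\mathcal Z$ by their contribution to $W$ gives a local operator of norm at most $C(e^b/\Gamma)^C$ that reads $\wt F$ with error zero. Real and imaginary parts are treated separately. The same construction works from row $1$. So (c) follows from Lemma \ref{lread} and (\ref{two}).
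\end{proof}

\subsection{Infrared estimate}

For an observable $f$, let $\wh f$ be its average over the group of order six generated by the $\theta_i$. Put $\mathcal D_j=\{k:2^{-j-1}<d(k)\le2^{-j}\}$.

\begin{lemma}\label{lir}
If $f$ is a layer observable with $|f|\le1$, then
\[
\Sp_{\wh f}(\mathcal D_j)\le C\bigl(\|\nabla_{u_1}f^{[2^j]}\|^2+2^{-j}\bigr).
\]
\end{lemma}

\begin{proof}
Let $n=2^j$ and $A=\wh f^{\,[n]}$. Every symmetry in the group maps $u_1$ to some $\pm u_i$. Hence $\|\nabla_{u_1}\nabla_{u_2}\nabla_{u_3}A\|\le C\|\nabla_{u_1}f^{[n]}\|$. Apply both parts of Lemma \ref{lodd} to the odd observables $A_{e_{i+1}}-A_{e_{i+2}}$, and sum over $i$. This gives
\[
d(k)^2\,\Sp_A\le C\|\nabla_{u_1}f^{[n]}\|^2dk .
\]
By Lemma \ref{lvert}(c), $\Sp_{\wh f-A}\le C2^jdk$. The set $\mathcal D_j$ has measure at most $C4^{-j}$, and the claim follows.
\end{proof}

\subsection{Localization of the height}\label{secloc}

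Suppose that Theorem \ref{th1} is false. Then there is a sequence of parameters with $\beta\ge\beta_0$ and $\lambda\to\infty$ along which (A) and (B) both fail. In particular (\ref{iso}) holds along it. Since $\Gamma=e^{-b\lambda/2J}$ and $b\ge2\beta_0J$, we have $\delta\le C\Gamma$, and $e^{Cb}\delta^{1/2}\to0$ for every $C$.

Pass to a subsequence along which the law of one layer converges to some $\mu_\infty$. This measure has no defects, so it carries a global height function.

Observe that $Y_1=D_2(0)-\theta_1D_2(0)$, and that $D_2(0)$ is a strip observable. So (\ref{hard}) applies to $Y_1$, and by symmetry to $Y_2$ and $Y_3$. Combining it with Lemma \ref{lodd} and Lemma \ref{lvert}(c), and letting $\delta\to0$, we obtain in $\mu_\infty$
\[
\Sp_{Y_i}\le C\bigl((\log n)^{-3/2}+n\,d(k)^2\bigr)dk\qquad\text{for every }n\ge2 .
\]
For small $d(k)$, take $n$ of order $1/d(k)$. This shows that $\Sp_h:=d(k)^{-2}\sum_i\Sp_{Y_i}$ is absolutely continuous and \emph{finite}, because $|k|^{-2}(\log1/|k|)^{-3/2}$ is integrable at the origin of the plane.

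Suppose that $a$ is finitely supported and has zero sum on each coset of $\Lambda$. Then $\sum a_xh(x)$ is a linear combination of translates of the $Y_i$. Its spectral measure is therefore absolutely continuous. Comparing its $u_i$-differences with the $Y_i$ shows that this measure equals $|\wh a|^2\Sp_h$.

Consider the averages along the three lattice directions,
\[
h^{(i)}(x)=\frac1{3\ell}\sum_{j=0}^{3\ell-1}h(x+je_i).
\]
They give weight $1/3$ to each coset of $\Lambda$. The Fourier transforms of their weights are bounded by $1$ and tend to zero almost everywhere as $\ell\to\infty$. By dominated convergence, in $\mu_\infty$,
\begin{equation}\label{loc}
\sup_{x,i}\|h^{(i)}(x)-h^{(1)}(0)\|\to0\qquad(\ell\to\infty).
\end{equation}

\subsection{The order parameter}\label{secend}

Let
\[
F=\exp\bigl(\tfrac{2\pi i}3(h^{(1)}(0)-h(0))\bigr).
\]
The exponent is a linear combination of the $D_1(je_1)$. Thus $F$ is defined even in the presence of defects, and it is a polynomial in the like-bond indicators of row $0$. In $\mu_\infty$, choosing $h\equiv c\pmod3$, we have
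\[
\omega^{c(x)}\wh F_x=\tfrac13\sum_{j=1}^3\exp\bigl(\tfrac{2\pi i}3h^{(j)}(x)\bigr).
\]
By (\ref{loc}) we can fix $\ell$ so that $\|\omega^{c(x)}\wh F_x-F\|\le1/10$ in $\mu_\infty$ for all $x$.

Let $\wt F$ be given by Lemma \ref{lexact}, and let $A$ be its average over the group generated by the $\theta_i$. For a lattice rhombus $B$ with side divisible by three, put
\[
A_B=|B|^{-1}\sum_{x\in B}\omega^{c(x)}A_x .
\]
Since $|F|=1$, Lemma \ref{lexact}(b) shows that, for each fixed $B$ and far enough along the sequence,
\begin{equation}\label{low}
\|A_B\|\ge4/5,\qquad\|A\|^2\le2\qquad\text{in }\mu .
\end{equation}

We next bound the spectral mass of $A$ near $K$. Put $j_1=\lceil C_1\log(1/\delta)\rceil$. For $j>j_1$, apply Lemma \ref{lir} to $\wt F/\sup|\wt F|$ and use Lemma \ref{lexact}(a),(c). If $C_1$ is large, then
\[
\sum_{j>j_1}\Sp_A(\mathcal D_j)\le\delta^{-C}\sum_{j>j_1}2^{-j/2}=o(1).
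\]
For $j\le j_1$, replace $\wt F$ by zero whenever the strip has a defect within its range. This changes $\wt F$ by $o(1)$ in norm and gives a uniformly bounded strip observable. Since $2^{j_1}\le\exp(\delta^{-1/13})$, we may apply (\ref{hard}), (\ref{two}) and Lemma \ref{lir} to it. Altogether,
\begin{equation}\label{tail}
\Sp_A\{0<d(k)\le2^{-j_0}\}\le C\sum_{j\ge j_0}j^{-3/2}+o(1).
\end{equation}

Fix $j_0$ so that the first term on the right is at most $1/10$. We have $\|A_B\|^2=\int|\phi_B|^2d\Sp_A$, where $\phi_B(k)=|B|^{-1}\sum_{x\in B}e^{i(k-K)\cdot x}$. Fix $B$ so that $|\phi_B|^2\le1/10$ outside the component of $\{d\le2^{-j_0}\}$ that contains $K$. Then (\ref{low}) and (\ref{tail}) give
\[
\Sp_A(\{K\})\ge\tfrac{16}{25}-\tfrac2{10}-\tfrac1{10}-o(1)>0 .
\]

By the mean ergodic theorem, $A_B$ converges in $L^2(\mu)$, as $B$ grows, to a nonzero $\Lambda$-invariant random variable $\Psi$. By (\ref{fsum}), $\|A_B(1)-A_B(0)\|\to0$, so $\Psi$ is invariant under vertical translations as well. In the decomposition of $\mu$ into pure phases $\nu$, we therefore have $\Psi=m_A(\nu)$. So (A) holds. This contradiction proves Theorem \ref{th1}. \qed

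\section{Continuous vertical coordinate}

In this section we prove Theorem \ref{th2}. Put $g=2J/\Omega$ and $b=g\Gamma$, so that $\delta=1/g$ for small $\Gamma$. On a fixed torus, Trotter's formula gives $M^\tau\to\mathrm{const}\cdot e^{-H/\Omega}$ as $\Gamma\to0$.

Let $N\to\infty$, then $\Gamma\to0$, and then $L\to\infty$ along a subsequence. The ground states of the tori converge to a translation invariant ground state $\varpi$. Let $\mu$ now denote the limiting law of the layers at the times $j\tau$, $j\in\Z$. Its two-time correlations are Laplace transforms of the limits of the energy spectral measures on the tori. These measures are determined by the real-time correlations, which converge because the dynamics does \cite[Sect.~6.2]{BR}. Hence the two-time correlations of $\mu$ are determined by $\varpi$.

If $\varpi$ is not $\rho$-invariant, there is nothing to prove. Otherwise the two-time correlations are $\rho$-invariant. This is all that is needed of (\ref{iso}), because Lemma \ref{lodd} is applied only to linear combinations of time translates of layer observables. The constants in Lemmas \ref{lvert}--\ref{lhard} and \ref{lir} do not depend on $b$ or $\Gamma$. So all their consequences for the times $j\tau$ remain valid, with $\delta=1/g$. Only Lemma \ref{lexact} needs a substitute.

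\begin{lemma}\label{lsoft}
Let $F$ be a polynomial in the like-bond indicators of a row. There are $C,c>0$ such that, for all large $g$ and all $n$,
\[
\|\nabla_{u_1}F^{[n]}\|^2\le Cg^2n^{-c}.
\]
\end{lemma}

\begin{proof}
Place $F$ on row $1$, so that $\|\nabla_{u_1}F^{[n]}\|=\|(F-\theta_1F)^{[n]}\|$. Let $y$ be a site of row $0$, and let $z,z'$ be its two neighbouring spins in row $1$. Flipping $s_y$ changes the number of defects in the strip by
\[
\Delta_y=-\tfrac12s_y\bigl(s_{y-1}+s_{y+1}+2(z+z')\bigr).
\]
Since $\one_{\{z=z'\}}=(z+z')^2/4$, the observable $F$ is a polynomial in the $\Delta_y$ with coefficients depending on row $0$.

Fix $\varepsilon\le1/g$ and put $m=\lceil\varepsilon/\Gamma\rceil$, so that $bm\le2$ for small $\Gamma$. Let $Q$ be the operator (\ref{Qa}) for the word $(y,y)$, with $\Sigma=\{y-1,y,y+1\}$. The operator $(\one_{\rm static}-Q)/(2bm)$ has norm $O(\varepsilon^{-2})$. It reads, with error zero, the bounded observable
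\[
\one_{\rm static}\,\frac1{m^2}\sum_{t_1,t_2}\frac1{2bm}\Bigl(1-\exp\Bigl(-b\sum_{t_1\le t<t_2}\Delta_y(t)\Bigr)\Bigr).
\]
The mean of $t_2-t_1$ is $2m$. So this observable equals $\Delta_y(0)+O(g\varepsilon)$ unless there is a jump near $y$ during the window.

Realize the factors of each monomial of $F$ in consecutive disjoint time windows. We obtain a bounded observable $F^\circ$ that is read with error zero by an operator of norm at most $\varepsilon^{-C}$. By Lemma \ref{lvert}(b), $\|F^\circ-F\|^2\le C(g^2\varepsilon^2+\varepsilon)$. Lemma \ref{lread} now gives
\[
\|(F-\theta_1F)^{[n]}\|^2\le C\bigl(g^2\varepsilon+\varepsilon^{-C}n^{-1/2}\bigr).
\]
After letting $\Gamma\to0$, take $\varepsilon=n^{-c}$ with $c$ small. If $n^{-c}>1/g$, the claim is trivial.
\end{proof}

Suppose that Theorem \ref{th2} fails along a sequence $g\to\infty$. Repeat Sections \ref{secloc} and \ref{secend} with $\wt F=F$, using Lemma \ref{lsoft} for the scales $j>j_1$. This gives $\Sp_A(\{K\})>0$ for $A=\wh F$. Hence $\varpi(|A_B|^2)$ does not tend to zero as $B$ grows.

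The ground states form a closed face of the state space, so $\varpi$ decomposes into $\Lambda$-ergodic ground states $\nu$ \cite[Sects.~4.3, 5.3]{BR}. For each of them $\nu(|A_B|^2)\to|m_A(\nu)|^2$. So $m_A(\nu)\ne0$ for some $\nu$, and this state is not $\rho$-invariant. The contradiction proves Theorem \ref{th2}. \qed

\end{document}
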